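\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{On the law, the tails and the variation of the derivative of self-intersection local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact distribution of the derivative of self-intersection local time (DSLT) of Brownian motion. Given the endpoint and the local times of the path, the DSLT is Gaussian. Its characteristic function is an explicit relative of L\'evy's stochastic area formula, and its tail is asymptotic to an explicit multiple of $e^{-\sqrt3\pi x/2}$. For fractional Brownian motion (fBm), in the whole range $H<2/3$ in which Jung and Markowsky constructed the DSLT, we prove that the logarithm of the tail is asymptotic to $-\kappa x^{1/(2H)}$, and we deduce a law of the iterated logarithm. Finally, we extend the $4/3$-variation theorem of Rogers and Walsh to fBm with $1/3<H<2/3$ and to symmetric stable processes of index greater than $3/2$.
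\end{abstract}

\tableofcontents

\section{Introduction}

Write $L(t,x)$ for the local time of a linear Brownian motion $B$ started at $0$, and $A(t,x)=\int_{-\infty}^xL(t,y)\,dy$ for the time spent below $x$. Rogers and Walsh \cite{RW91,RW94} met the process $A(t,B_t)$ in their work on stochastic area integrals. They discovered that $A(t,B_t)-\int_0^tL(s,B_s)\,dB_s$ has a nontrivial $4/3$-variation. Rosen \cite{Ros05} traced this behavior to the {\it derivative of self-intersection local time} (DSLT), formally
\begin{equation}\label{formal}
\alpha'_t=-\int_0^t\int_0^s\delta'(B_s-B_r)\,dr\,ds=-\int_\R\int_0^t\partial_xL(s,x)\,L(ds,x)\,dx .
\end{equation}
The precise link is the Tanaka formula of Markowsky \cite{Mar08},
\begin{equation}\label{tanaka}
\alpha'_t=2\int_0^tL(s,B_s)\,dB_s-\int_\R\sgn(B_t-x)L(t,x)\,dx .
\end{equation}

Jung and Markowsky \cite{JM14}, following \cite{YYL}, carried the construction and the Tanaka formula over to a standard fractional Brownian motion (fBm) $B$ with Hurst parameter $H<2/3$. Let $f_\eps$ be the centered Gaussian density of variance $\eps$. For $E\subset\{r\le s\}$ put
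\begin{equation}\label{def}
\Gamma_\eps(E)=-\iint_Ef'_\eps(B_s-B_r)(s-r)^q\,dr\,ds,
\end{equation}
and let $\Gamma(E)=\Gamma_0(E)$ be the limit in $L^2$ as $\eps\to0$. The DSLT is
\[
\alpha'_t=\Gamma(\DD_t),\qquad \DD_t=\{0\le r\le s\le t\}.
\]
Two exponents are in use, and we treat both. The choice $q=2H-1$ gives, up to a constant factor, the process in the Tanaka formula of \cite{JM14}. The choice $q=0$ gives the process in the occupation formula of \cite{JM15}. They agree when $H=1/2$. In either case $\alpha'$ is symmetric in law and self-similar of index
\[
\sigma=2-2H+q .
\]

Much of the later literature concerns existence, and renormalization where existence fails; see for instance \cite{JN,Yu}. Little is known about the distribution of $\alpha'_t$ when it does exist. Das, Markowsky and Wu \cite{DMW} proved for Brownian motion that $|\alpha'_1|^\beta$ has an exponential moment when $\beta<1/2$. Das, Markowsky, Wu and Yu \cite{DMWY} proved the same for fBm when $q=0$, $H<1/2$ and $\beta<1/(1+2H)$. To our knowledge the true order of the tail was not known for any $H$, and the exact variation was known only for Brownian motion \cite{RW94,HNS}.

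One reason can be seen in \eqref{formal}. The form $(f,g)\mapsto\int f'g$ is antisymmetric, so $\alpha'_t$ is a signed area swept out by the curve $s\mapsto L(s,\cdot)$. It depends on the order in which local time is laid down, and it lacks the positivity that underlies the large deviation theory of local times of fBm \cite{CLRS}. Our first theorem shows that for Brownian motion this area, like L\'evy's, can be computed exactly. Let $\Delta=\{(a_1,a_2):a_1,a_2>0,\ a_1+a_2<1\}$.

\begin{theorem}\label{thm:law}
Let $H=1/2$.

(a) Conditionally on $B_t$ and $L(t,\cdot)$, the variable $\alpha'_t$ is Gaussian, with
\[
\text{mean}\quad\int_0^{B_t}L(t,x)\,dx\qquad\text{and variance}\quad\frac13\int_\R L(t,x)^3\,dx .
\]

(b) For $\theta>0$ and $\nu=2\theta/\sqrt3$,
\begin{equation}\label{cf}
\E\,e^{i\theta\alpha'_1}=\frac{\nu}{\sinh\nu}\cdot\frac1\pi\iint_\Delta\frac{\nu\cos(\theta(1-a_1-a_2))}{\sqrt{\sinh(\nu a_1)\sinh(\nu a_2)}}\,da_1\,da_2 .
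\end{equation}

(c) With $\kappa=\sqrt3\,\pi/2$,
\begin{equation}\label{tail}
\lim_{x\to\infty}e^{\kappa x}\,\PP(\alpha'_1>x)=\iint_\Delta\frac{\cosh(\kappa(1-a_1-a_2))}{\sqrt{\sin(\pi a_1)\sin(\pi a_2)}}\,da_1\,da_2<\infty .
\end{equation}
\end{theorem}

Our second theorem gives the large deviations for every $H<2/3$.

\begin{theorem}\label{thm:ld}
Let $0<H<2/3$ and $q\in\{0,2H-1\}$. There is a constant $\kappa=\kappa(H,q)\in(0,\infty)$ such that
\begin{equation}\label{ld}
\lim_{x\to\infty}x^{-1/(2H)}\log\PP(\alpha'_1>x)=-\kappa .
\end{equation}
Moreover, for the continuous version of $\alpha'$,
\begin{equation}\label{lil}
\limsup_{t\to\infty}\frac{\alpha'_t}{t^\sigma(\log\log t)^{2H}}=\kappa^{-2H}\qquad\text{a.s.}
\end{equation}
\end{theorem}

Thus $\E\exp(M|\alpha'_1|^{1/(2H)})$ is finite for $M<\kappa$ and infinite for $M>\kappa$. For Brownian motion the constant in \eqref{lil} is $2/(\sqrt3\,\pi)$.

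The third theorem returns to the question of Rogers and Walsh. It also covers symmetric stable processes, for which Rosen \cite{Ros05} constructed the DSLT and showed that its quadratic variation vanishes.

\begin{theorem}\label{thm:var}
Let $X$ be either an fBm with $1/3<H<2/3$ and $q\in\{0,2H-1\}$, or a symmetric stable process of index $1/H\in(3/2,2)$ with $q=0$. Let $\alpha'$ and $L$ be its DSLT and its jointly continuous local time. Put $p=\frac{2}{3(1-H)}$, $\Psi(z)=\E e^{izX_1}$,
\[
\Lambda_s=\int_0^s(s-r)^{2q}L(dr,X_s),\qquad
V=\frac1\pi\int_0^\infty\Psi(v^H)\,dv\int_\R|z|^{2-\frac1H}\Big|\int_0^1e^{izX_u}du\Big|^2dz,
\]
and let $N$ be standard normal. Then for $t>0$, in $L^1$,
\begin{equation}\label{var}
\lim_{n\to\infty}\sum_{i=0}^{n-1}\big|\alpha'_{(i+1)t/n}-\alpha'_{it/n}\big|^p=\E|N|^p\;\E V^{p/2}\int_0^t\Lambda_s^{p/2}\,ds .
\end{equation}
The limit is almost surely positive and finite.
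\end{theorem}

When $H=1/2$ we have $p=4/3$, $\Lambda_s=L(s,B_s)$ and $V=4\int L(1,x)^2dx$, and we recover the theorem of \cite{RW94}.

Sections \ref{sec:law}, \ref{sec:ld} and \ref{sec:var} prove the three theorems in turn, and may be read independently. The moment bounds needed in Section \ref{sec:ld} are proved in the appendix. We write $K$ and $c$ for positive constants whose values are unimportant, and $\|\cdot\|_n$ for the norm of $L^n(\PP)$.

\section{The law of $\alpha'_t$ for Brownian motion}\label{sec:law}

By scaling we may take $t=1$. Write $L(x)=L(1,x)$ and $M=\int_0^1L(s,B_s)\,dB_s$. In view of \eqref{tanaka} we need the conditional law of $M$. Brownian motion conditioned on its local times has been studied by Aldous \cite{Ald}, Warren and Yor \cite{WY}, and A\"id\'ekon, Hu and Shi \cite{AHS}. The last of these describes it by a flow driven by white noise, which makes a Gaussian answer plausible. Our argument is elementary: the random walk analogue of $M$ is conditionally a sum of independent Wilcoxon rank statistics.

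Let $S_0=0,S_1,\dots$ be a simple random walk. Let $\xi_{x,j}=\pm1$ be its $j$th step out of the site $x$, and let $N_x(k)=\#\{i<k:S_i=x\}$. Fix $n$ and write $N_x=N_x(n)=U_x+D_x$, where $U_x$ and $D_x$ count the upward and downward steps out of $x$. Let $\GG_n$ be generated by all the $U_x$ and $D_x$. The endpoint $b=S_n$ is $\GG_n$-measurable. The next lemma is a case of the classical BEST theorem on Eulerian paths.

\begin{lemma}\label{lem:lists}
Given $\GG_n$, the lists $(\xi_{x,j})_{j\le N_x}$ are independent. Each is uniform among the arrangements of $U_x$ plus signs and $D_x$ minus signs, subject only to the condition that a nonempty list at $x\ne b$ ends with $\sgn(b-x)$.
\end{lemma}

\begin{proof}
The condition is necessary, and all paths are equally likely. So it suffices to show that every such family of lists comes from a path. Run a walk from $0$ which reads its steps from the lists. Comparing the numbers of steps into and out of each site shows that the walk can get stuck only at $b$, and that each site then has as many unused incoming steps as unused outgoing ones. Suppose some list is not exhausted, and take one at a site $x$ nearest to $b$. Then $x\neq b$, and the last entry at $x$ is an unused step into a site nearer to $b$. That site has an unused outgoing step, a contradiction.
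\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}(a)]
Let $h=n^{-1/2}$. Embed the walk by $S_k=B_{\tau_k}/h$, where $\tau_0=0$ and $\tau_{k+1}$ is the first time after $\tau_k$ at which $|B-B_{\tau_k}|=h$. Then $\tau_n\to1$, and
\begin{equation}\label{embed}
\max_{x,\,k\le n}|hN_x(k)-L(\tau_k,hx)|+h\max_x|U_x-D_x|\longrightarrow0,
\end{equation}
both in probability. To check this familiar fact, note that the local time at $hx$ grows only during steps out of $x$. The gains are $he_{x,j}$, where the $e_{x,j}$, $j\ge1$, are independent exponential variables of mean one. By Bernstein's inequality, with probability tending to one, all partial sums of $(e_{x,j}-1)_j$ and $(\xi_{x,j})_j$ with $|x|\le n$ and at most $n^{3/4}$ terms are bounded by $n^{2/5}$. Since $\sup_xL(\tau_n,x)$ is tight, this forces $\max_xN_x<n^{3/4}$ with probability tending to one, and \eqref{embed} follows.

Put $m_n=\sum_x\sum_{j\le N_x}j\,\xi_{x,j}$. Then $m_n/n=\int_0^{\tau_n}\phi_s\,dB_s$, where $\phi_s=hN_{S_k}(k+1)$ for $s\in(\tau_k,\tau_{k+1}]$. This integrand is predictable. By \eqref{embed} and the joint continuity of $L$, $\sup_{s\le\tau_n}|\phi_s-L(s,B_s)|\to0$ in probability. Hence $m_n/n\to M$ in probability.

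By Lemma \ref{lem:lists},
\[
2\,\E[m_n\mid\GG_n]=\sum_xN_x(U_x-D_x)+\sum_xN_x\sgn(b-x)+(U_b-D_b).
\]
The first sum equals $\sum_x(U_x-D_{x+1})(U_x+D_{x+1})$. The factor $U_x-D_{x+1}$ is $\sgn b$ if the edge $\{x,x+1\}$ lies between $0$ and $b$, and is zero otherwise. So \eqref{embed} gives
\[
\frac1n\E[m_n\mid\GG_n]\longrightarrow\mu:=\frac12\int_0^{B_1}L(x)\,dx+\frac12\int_\R\sgn(B_1-x)L(x)\,dx .
\]
For a uniform arrangement of $u$ plus signs and $d$ minus signs, $\sum j\xi_j$ is a constant plus twice the sum of $u$ numbers drawn without replacement from $\{1,\dots,u+d\}$. Its variance is therefore $ud(u+d+1)/3$. By Hoeffding's inequality for such samples, its fourth central moment is at most $K(u+d)^6$. Consequently, in probability,
\[
\frac1{n^2}\Var(m_n\mid\GG_n)\longrightarrow v:=\frac1{12}\int_\R L(x)^3dx,\qquad\frac1{n^4}\sum_xN_x^6\longrightarrow0 .
\]
Lyapunov's theorem now gives $\E[e^{i\theta m_n/n}\mid\GG_n]\to e^{i\theta\mu-\theta^2v/2}$ in probability.

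If $\Phi$ is a bounded continuous function of $B_1,L(x_1),\dots,L(x_k)$, then by \eqref{embed} it is a limit in probability of uniformly bounded $\GG_n$-measurable variables. Hence $\E[\Phi e^{i\theta M}]=\E[\Phi e^{i\theta\mu-\theta^2v/2}]$. So $M$ is conditionally Gaussian with mean $\mu$ and variance $v$, and \eqref{tanaka} finishes the proof.
\end{proof}

To remove the conditioning we combine the Ray--Knight theorems with Jeulin's time change \cite{Jeu}, which turns $\int L^3$ into a quadratic functional.

\begin{lemma}\label{lem:cube}
For $\nu,t>0$ and $(a_1,a_2)\in t\Delta$,
\begin{multline*}
\E\Big[e^{-\frac{\nu^2}8\int L(t,x)^3dx};\ B_t>0,\ A(t,0)\in da_1,\ t-A(t,B_t)\in da_2\Big]\\
=\frac{\nu^2\,da_1\,da_2}{2\pi\sinh(\nu t)\sqrt{\sinh(\nu a_1)\sinh(\nu a_2)}} .
\end{multline*}
\end{lemma}

\begin{proof}
Both sides are weakly continuous in $t$, so it is enough to prove the identity after multiplying by $dt$. Let $\tau(b,x)$ be the time at which $L(\cdot,b)$ first exceeds $2x$. For any measurable process $G\ge0$, the occupation formula gives
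\[
\int_0^\infty G_t1_{\{B_t>0\}}\,dt=2\int_0^\infty\int_0^\infty G_{\tau(b,x)}\,dx\,db .
\]
We use the Ray--Knight theorems and the additivity of squared Bessel processes \cite[Ch.~XI]{RY}. At $\tau=\tau(b,x)$ the processes $L(\tau,b+z)$ and $L(\tau,b-z)$, $z\ge0$, are independent and start from $2x$. The first is a squared Bessel process of dimension $0$. The second has dimension $2$ for $z\le b$ and dimension $0$ afterwards.

Let $Z$ be a squared Bessel process of dimension $d$, and let $R$ be $Z/2$ run with the clock $u=\int_0^zZ$. Then $dR=d\beta+\frac{d}{4R}\,du$ for a Brownian motion $\beta$, and
\[
dz=\frac{du}{2R_u},\qquad\frac{\nu^2}8\int Z^3dz=\frac{\nu^2}2\int R^2du .
\]
For $d=0$, $R$ is a Brownian motion stopped at $0$. For $d=2$, it is a two-dimensional Bessel process. Kill $R$ at rate $\nu^2R^2/2$, and abbreviate $s_u=\sinh(\nu u)$ and $k_u=\nu\coth(\nu u)$. By Mehler's formula, the density of the hitting time of $0$ in the first case, and the transition density in the second, are
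\[
g(x,a)=\frac{x}{\sqrt{2\pi}}\Big(\frac\nu{s_a}\Big)^{3/2}e^{-k_ax^2/2},\qquad
p_u(x,y)=\frac{\nu y}{s_u}\,e^{-k_u(x^2+y^2)/2}I_0\Big(\frac{\nu xy}{s_u}\Big).
\]
The durations of the three pieces in the new clock are the times $a_1$, $u$, $a_2$ spent by $B$ below $0$, in $[0,b]$, and above $b$. Thus $t=a_1+u+a_2$. Changing variables from $b$ to $u$, we find that the required density in $(a_1,u,a_2)$ is
\[
2\int_0^\infty\!\!\int_0^\infty g(x,a_2)\frac{p_u(x,y)}{2y}\,g(y,a_1)\,dx\,dy
=\frac{\nu^4}{2\pi s_u(s_{a_1}s_{a_2})^{3/2}}\cdot\frac1{(k_u+k_{a_1})(k_u+k_{a_2})-\nu^2/s_u^2}.
\]
Here we used $\int_0^\infty xe^{-Px^2/2}I_0(Qx)\,dx=P^{-1}e^{Q^2/(2P)}$. Since $s_{u+a_1}s_{u+a_2}-s_{a_1}s_{a_2}=s_us_t$, the last denominator equals $\nu^2s_t/(s_us_{a_1}s_{a_2})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}(b) and (c)]
On $\{B_1>0\}$ the conditional mean in (a) is $1-a_1-a_2$. Also $\theta^2/6=\nu^2/8$. Part (a), Lemma \ref{lem:cube} and the symmetry $B\mapsto-B$ therefore give \eqref{cf}.

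The factor $\nu/\sinh\nu$ is the characteristic function of a logistic variable $Y_0$ with $\PP(Y_0>x)=(1+e^{\kappa x})^{-1}$. This law is infinitely divisible, so there are variables $Y_1,Y_2$ with characteristic function $(\nu/\sinh\nu)^{1/2}$. They satisfy $\E e^{\kappa aY_i}=(\pi a/\sin\pi a)^{1/2}$ for $0<a<1$. Let $(a_1,a_2)$ have density $1/(\pi\sqrt{a_1a_2})$ on $\Delta$, let $\epsilon$ be a fair sign, and take all these variables independent. Then \eqref{cf} says that
\begin{equation}\label{rep}
\alpha'_1\overset{d}{=}Y_0+Y,\qquad Y=a_1Y_1+a_2Y_2+\epsilon(1-a_1-a_2).
\end{equation}
Hence $e^{\kappa x}\PP(\alpha'_1>x)=\E(e^{-\kappa x}+e^{-\kappa Y})^{-1}$. This increases to $\E e^{\kappa Y}$, which is the integral in \eqref{tail}. It is finite because $(\sin\pi a)^{-1/2}$ is integrable on $(0,1)$.
\end{proof}

\noindent{\bf Remark:} Up to scale, $Y_0$ is the L\'evy area of a planar Brownian loop. It follows from \eqref{rep} that $\alpha'_1$ has a smooth positive density and variance $5/6$.

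\section{Large deviations for the DSLT of fBm}\label{sec:ld}

The exponent in \eqref{ld} has a simple origin. Confining $B$ to an interval of length $T^{-H}$ costs $e^{-KT}$, and magnifies $\alpha'_1$ by $T^{2H}$. We shall show that on this scale $\alpha'_1$ may be replaced by a bounded functional. The limit then exists because any strategy for the bounded functional can be slowed down, by repeating each of its short pieces many times, at almost the same cost per unit time.

We first collect some tools. Let $B$ be two-sided, and let $\FF_t$ be generated by its increments before time $t$. For $h\in C_c^2(\R)$ the Cameron--Martin norm of $h-h(0)$ is given by $\|h\|_\HH^2=c_H\int|\lambda|^{2H+1}|\hat h(\lambda)|^2d\lambda$. If $\mathcal A$ is a set of paths defined by their increments and $\delta>0$, the Cameron--Martin formula and H\"older's inequality give
\begin{equation}\label{cm}
\log\PP(B\in\mathcal A)\ge(1+\delta)\Big(\log\PP(B+h\in\mathcal A)-\frac{\|h\|_\HH^2}{2\delta}\Big).
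\end{equation}
If finitely many $h_i\in C^2(\R)$ are supported in non-overlapping intervals of lengths $d_i$, then
\begin{equation}\label{bump}
\Big\|\sum_ih_i\Big\|_\HH^2\le K\sum_id_i^{4-2H}\|h_i''\|_\infty^2,
\end{equation}
where $K$ depends only on $H$. Indeed, normalize so that $d_i^2\|h_i''\|_\infty=1$, whence $|h_i|\le1$. The map $z\mapsto\sum z_i\hat h_i$ is then bounded from $\ell^2$ with weights $d_i$ to $L^2(d\lambda)$, and from $\ell^2$ with weights $d_i^{-3}$ to $L^2(\lambda^4d\lambda)$. Stein--Weiss interpolation with parameter $(2H+1)/4$ yields \eqref{bump}.

We use Talagrand's small ball estimate (see \cite[Ch.~7]{Led}). Suppose that for each $\eps$ up to its diameter, the index set of a continuous centered Gaussian process $Y$ is covered by $D/\eps$ balls of radius $\eps$ in the metric $\|Y_s-Y_t\|_2$. Then for such $\eps$, with $K$ universal,
\begin{equation}\label{tal}
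\PP\big(\sup_{s,t}|Y_s-Y_t|\le\eps\big)\ge e^{-KD/\eps}.
\end{equation}

We realize $B$ as a superposition of pulses, as in \cite{CM}. Let $W$ be white noise on $\R\times(0,\infty)$ and let $0\ne\psi\in C_c^\infty(-1,1)$. Put
\begin{equation}\label{pulse}
B_t=\int\Big(\psi\Big(\frac{t-u}a\Big)-\psi\Big(\frac{-u}a\Big)\Big)a^{H-1}\,W(du,da).
\end{equation}
By scaling, $\E(B_t-B_s)^2$ is a finite constant times $|t-s|^{2H}$. We normalize $\psi$ so that this constant is $1$.

Following Le Gall \cite{LG}, we tile $\DD_1$ by the sets
\[
E_j=2^{-j-1}\bigcup_{0\le i<2^j}[2i,2i+1]\times[2i+1,2i+2],\qquad j\ge0 .
\]
The following estimates are proved in the appendix.

\begin{lemma}\label{lem:mom}
Let $H<2/3$. There are $K,c,\gamma>0$ such that the following hold for all even $n\ge2$.

(i) If $E\subset[0,1]\times[1,2]$ is a Borel set, then $\Gamma(E)$ exists, and for $\eps\ge0$,
\[
\E[\Gamma_\eps(E)^n\mid\FF_{-1}]^{1/n}\le K|E|^\gamma n^{2H},\qquad
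\|\Gamma_\eps(E)-\Gamma(E)\|_n\le K\eps^{\gamma/2}n^{(2+\gamma)H}.
\]

(ii) Consider an interval of length $\ell$ and a half-line at distance $D\ge\ell$ from it. A linear combination of increments of $B$ in the interval has correlation at most $K(\ell/D)^{1-H}$ with any such combination in the half-line.

(iii) For $J\ge0$,
\[
\sum_{j\ge J}\sup_{\eps\ge0}\|\Gamma_\eps(E_j)\|_n\le K(2^{-cJ}+n^{-c})\,n^{2H}.
\]
\end{lemma}

For a Schwartz function $g$, a weight $w\in L^1([0,1]^2)$ and a path $\omega$, set
\[
G_T(\omega)=\int_0^1\int_0^1w(r,s)\,g(\omega_{Ts}-\omega_{Tr})\,dr\,ds .
\]
The next proposition is the main step. It assumes nothing about the signs of $w$, $g$ or $\hat g$.

\begin{proposition}\label{prop:rep}
If $x'<x$, then
\[
\liminf_{T\to\infty}\frac1T\log\PP(G_T(B)>x')\ge\limsup_{T\to\infty}\frac1T\log\PP(G_T(B)>x).
\]
\end{proposition}

\begin{proof}
Since $g$ is bounded and $x'<x$, we may assume that $w$ is constant on the dyadic squares of some size. We may also assume that the right side is a finite number $-\lambda$. In Steps 1 and 2, $T$ tends to infinity along a sequence which attains it. Fix a small $\delta>0$ and a number $\eta>0$, to be chosen in terms of $\delta$. Constants $K$ depend only on $H,\psi,w,g$, and constants $K_\delta$ may also depend on $\delta$.

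\medskip
\noindent{\bf Step 1: choice of a scale.} Divide $[0,T]$ into $m=2^j$ blocks $I$ of length $\ell=T/m$. Let $\beta_I$ be the part of \eqref{pulse} coming from $\{(u,a):[u-a,u+a]\subset I\}$, and let $Y=B-\sum_I\beta_I$. The processes $\beta_I$ and $Y$ are continuous and independent. Each $\beta_I$ vanishes off $I$, and the $\beta_I$ are translates of one another in law.

Let $I'$ be $I$ with a piece of length $\delta^2\ell/4$ removed at each end. Only pulses with $a\ge\delta^2\ell/8$ contribute to the increments of $Y$ in $I'$, so $Y$ is smooth there. Put
\[
R_I=\sup_I|\beta_I|+\ell^2\sup_{I'}|Y''|,\qquad
\mathcal N^2=\sum_{j=j_0}^{2j_0-1}\ \sum_{I\text{ of level }j}\ell^{-2H}R_I^2 .
\]
Then $\mathcal N$ is an a.s.\ finite seminorm of $W$, and its law does not depend on $T$. If $W$ is replaced by a function $\phi\in L^2(du\,da)$, the Cauchy--Schwarz inequality gives
\[
\ell^{-2H}R_I^2\le K\int_{u\in I,\ a<\ell}\Big(\frac a\ell\Big)^H\phi^2+K_\delta\int_{\mathrm{dist}(u,I)<a,\ a\ge\delta^2\ell/8}\Big(\frac\ell a\Big)^2\phi^2 .
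\]
(The complementary factors are $\ell^{-H}\int_0^\ell a^{H-1}da$ and $\ell^{2-2H}\int_{\delta^2\ell/8}^\infty a^{2H-3}da$.) At each level, almost every point $(u,a)$ occurs in the first integral for at most one block, and in the second for at most $K_\delta a/\ell$ blocks. Summing two geometric series over the levels gives $\mathcal N(\phi)^2\le K_\delta\|\phi\|_{L^2}^2$, with $K_\delta$ independent of $j_0$. By Borell's inequality,
\[
\limsup_{T\to\infty}\frac1T\log\PP(\mathcal N^2>j_0\delta\eta^2T)\le-\frac{j_0\delta\eta^2}{2K_\delta}.
\]
Fix $j_0$ so large that this is less than $-\lambda$, that $2^{-j_0}\le\delta$, and that $w$ is constant on dyadic squares of side $2^{-j_0}$.

Call a block {\it good} if $R_I\le\rho:=\eta\ell^{H+1/2}$. On $\{\mathcal N^2\le j_0\delta\eta^2T\}$ some level $j\in[j_0,2j_0)$ satisfies $\sum_IR_I^2\le\delta m\rho^2$. At that level all but at most $\delta m$ blocks are good.

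\medskip
\noindent{\bf Step 2: reduction to independent blocks.} Let $\mu$ be the occupation measure of a path on $I$, normalized to have mass one. Define its {\it type} $\nu$ to be the measure on $\delta\mathbb Z$ which gives to $z$ the mass $\mu([z,z+\delta))$, rounded down to a multiple of $\delta^2$. Since $g$ is a Schwartz function,
\begin{equation}\label{type}
\|g*(\mu-\nu)\|_\infty+\|g(-\,\cdot)*(\mu-\nu)\|_\infty\le K\delta .
\end{equation}
So if $\omega$ has types $\nu_I$, then $G_T(\omega)$ is within $K\delta$ of
\begin{equation}\label{sum}
\frac1{m^2}\sum_{I,\tilde I}w_{I\tilde I}\iint g(\tilde z-z)\,\nu_I(dz)\,\nu_{\tilde I}(d\tilde z),
\end{equation}
where $w_{I\tilde I}$ is the value of $w$ on $(I\times\tilde I)/T$.

The event $\sup_{[0,T]}|B|>T^2$ has superexponentially small probability. A type has at most $\delta^{-2}$ atoms, so off this event the number of possible families $(\nu_I)$ is polynomial in $T$. Hence for large $T$ we can find a level $j$, a set of at least $(1-\delta)m$ blocks, and types $\nu_I$, such that \eqref{sum} exceeds $x-K\delta$ and
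\[
\PP(\text{the chosen blocks are good, and $B$ has types }\nu_I)\ge e^{-(\lambda+\delta)T}.
\]
Let $\UU$ consist of the chosen blocks with $\nu_I\ne0$. The sum \eqref{sum} restricted to $I,\tilde I\in\UU$ still exceeds $x-K\delta$.

By Fubini's theorem, the last probability bound also holds conditionally on $Y=y$ for some path $y$. For $I\in\UU$ let $A_I$ be the set of continuous $f$ on $I$ such that $|f|\le\rho$ and $f+y$ has type $\nu_I$. Then
\begin{equation}\label{prod}
\prod_{I\in\UU}\PP(\beta_I\in A_I)\ge e^{-(\lambda+\delta)T},\qquad\ell^2|y''|\le\rho\quad\text{on }I',\ I\in\UU .
\end{equation}

We claim that the slope of $y$ is also controlled on these blocks. Take $I\in\UU$ and $f\in A_I$. Since $\nu_I\ne0$, the path $f+y$ spends time at least $\delta^2\ell$ in an interval of length $\delta$. So there are two times in $I'$, at least $\delta^2\ell/4$ apart, at which the values of $y$ differ by at most $2\rho+\delta\le3\rho$. Together with \eqref{prod}, this gives $\ell|y'|+|y-c_I|\le K_\delta\rho$ on $I'$, where $c_I$ is the value of $y$ at the midpoint. Multiplying $y-c_I$ by a smooth cutoff, we obtain $h_I$ supported in $I'$ such that
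\begin{equation}\label{hI}
\ell^2|h_I''|\le K_\delta\rho,\qquad c_I+h_I=y\ \text{ on $I$ outside a set of measure }\delta^2\ell .
\end{equation}

\medskip
\noindent{\bf Step 3: repetition.} Now fix one such $T$, sufficiently large. The blocks outside $\UU$ are moved out of the way. For $I\notin\UU$ let $h_I=0$, and let $A_I$ be a bounded set of paths with $\PP(\beta_I\in A_I)\ge1/2$. Choose the levels $c_I$, $I\notin\UU$, very far from each other and from the remaining levels. Precisely, if $I\ne\tilde I$ are not both in $\UU$, we require $|g|\le\delta$ at every difference between a value of a path in $c_I+h_I+A_I$ and a value of a path in $c_{\tilde I}+h_{\tilde I}+A_{\tilde I}$.

Divide $[0,kT]$ into $km$ blocks of length $\ell$, and decompose $B$ along these blocks as in Step 1, with remainder $\tilde Y$. To each old block $I$ corresponds a group of $k$ consecutive new blocks. Define $h$ on this group as the sum of the $k$ translates of $h_I$ and of $c_I$ times a smooth plateau. The plateau rises from $0$ to $1$ in the first block of the group and returns to $0$ in the last.

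The derivative of a plateau is the difference of two fixed bumps. Since $|\lambda|^{2H-1}$ is locally integrable, its norm in $\HH$ is bounded uniformly in $k$. So by \eqref{bump} and \eqref{hI}, as $k\to\infty$,
\[
\|h\|_\HH^2\le K_\delta km\rho^2\ell^{-2H}+O(1)=K_\delta\eta^2kT+O(1).
\]
We choose $\eta$ at the outset so that $K_\delta\eta^2\le\delta^2$ here.

Let $\mathcal E_k$ be the event that, for each $I$, the $k$ processes $\beta$ in the group of $I$ lie in the translates of $A_I$, and that $\tilde Y$ oscillates by at most $\delta$ on the union of all the trimmed blocks. Within a trimmed block $\|\tilde Y_s-\tilde Y_t\|_2\le K_\delta\ell^{H-1}|s-t|$, and in general $\|\tilde Y_s-\tilde Y_t\|_2\le|s-t|^H$. Using the first bound for $\eps\le\ell^H$ and the second for $\eps>\ell^H$, we may apply \eqref{tal} with $D=K_\delta km\ell^H$. As $H<1$ and $\ell$ is large, \eqref{prod} gives
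\[
\PP(\mathcal E_k)\ge e^{-(\lambda+\delta)kT}\,2^{-km}\,e^{-K_\delta km\ell^H}\ge e^{-(\lambda+2\delta)kT}.
\]

On $\mathcal E_k$, subtract from $B+h$ one value taken by $\tilde Y$ on the trimmed blocks. Consider a block in the group of some $I\in\UU$, other than the first or last. Outside a fraction $2\delta^2$ of it, the resulting path is within $\delta$ of a path of type $\nu_I$. So for large $k$ the normalized occupation measure of the whole group satisfies \eqref{type} with $\nu=\nu_I$. Pairs of groups not both in $\UU$ contribute at most $K\delta+K/m\le K\delta$ to $G_{kT}$ in absolute value. Thus $G_{kT}(B+h)>x-K\delta$ on $\mathcal E_k$, and \eqref{cm} yields
\[
\liminf_{k\to\infty}\frac1{kT}\log\PP(G_{kT}(B)>x-K\delta)\ge-(1+\delta)(\lambda+3\delta).
\]
Finally, $\sup_\omega|G_{T'}(\omega)-G_{kT}(\omega)|\to0$ as $k\to\infty$, uniformly for $kT\le T'\le(k+1)T$. Letting $\delta\to0$ completes the proof.
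\end{proof}

\begin{proof}[Proof of \eqref{ld}]
Let $-\kappa_1$ and $-\kappa_2$ be the upper and lower limits in \eqref{ld}, so that $\kappa_1\le\kappa_2$. By Lemma \ref{lem:mom}, $\alpha'_1=\sum_j\Gamma(E_j)$ and $\|\alpha'_1\|_n\le Kn^{2H}$. Markov's inequality then shows that $\kappa_1>0$.

Let $E=E_0\cup\dots\cup E_{J-1}$, $w=(s-r)^q1_E$ and $g=-f'_\eps$, with $J\ge1$ and $0<\eps\le1$. By scaling, $T^{-2H}\Gamma_{\eps T^{-2H}}(E)$ has the law of $G_T(B)$. By Lemma \ref{lem:mom},
\[
T^{-2H}\|\alpha'_1-\Gamma_{\eps T^{-2H}}(E)\|_n\le K(2^{-cJ}+n^{-c})(n/T)^{2H}+K_J\,\eps^{\gamma/2}(n/T)^{(2+\gamma)H}.
\]
Given $M,\delta>0$, take $n=2\lceil MT\rceil$, then $J$ large and $\eps$ small. The right side is then below $\delta/e$ for large $T$, so
\begin{equation}\label{approx}
\PP\big(T^{-2H}|\alpha'_1-\Gamma_{\eps T^{-2H}}(E)|>\delta\big)\le e^{-MT}.
\end{equation}

Next we show that $\kappa_2<\infty$. Split \eqref{pulse} at $a=1$, so that $B_t=\beta_t-\beta_0+Y_t$. Here $\beta$ is stationary with some variance $v>0$, and its values at times more than $2$ apart are independent. The process $Y$ is independent of $\beta$, and $\|Y_s-Y_t\|_2\le K|s-t|$. Let $h(t)=h_0(t/T)$, where $h_0\in C_c^\infty$ is the identity on $[0,1]$. Then $\|h\|_\HH\to0$ as $T\to\infty$, and uniformly in $Y$,
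\[
\E[G_T(B+h)\mid Y]=-\iint_E(s-r)^qf'_{2v+\eps}(s-r+Y_{Ts}-Y_{Tr})\,dr\,ds+o(1).
\]
Now $-f'_{2v+\eps}(s-r)>0$ for $s>r$, and $E_0\subset E\subset\DD_1$. So there are $c_0,\delta_0>0$, independent of $J$ and $\eps$, such that this expression exceeds $3c_0$ for large $T$ whenever $Y$ oscillates by at most $\delta_0$ on $[0,T]$. Since $G_T$ is bounded, $\PP(G_T(B+h)>2c_0\mid Y)$ is then bounded below uniformly in $T$. By \eqref{tal} and \eqref{cm},
\[
\liminf_{T\to\infty}\frac1T\log\PP(G_T(B)>2c_0)\ge-K,
\]
with $K$ independent of $J$ and $\eps$. Using \eqref{approx} with $\delta=c_0$ and $M>K$, we get $\kappa_2c_0^{1/(2H)}\le K$.

Finally take $M>\kappa_2$ and $\delta$ small. By \eqref{approx}, the upper limit of $T^{-1}\log\PP(G_T(B)>1-\delta)$ is at least $-\kappa_1$. By Proposition \ref{prop:rep}, so is the lower limit of $T^{-1}\log\PP(G_T(B)>1-2\delta)$. Using \eqref{approx} again gives $\kappa_2(1-3\delta)^{1/(2H)}\le\kappa_1$. Hence $\kappa_1=\kappa_2$.
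\end{proof}

\begin{proof}[Proof of \eqref{lil}]
Let $\alpha'_{u,t}=\Gamma(\{u\le r\le s\le t\})$, which has the law of $\alpha'_{t-u}$. Then $\alpha'_t=\alpha'_u+\alpha'_{u,t}+\Gamma([0,u]\times[u,t])$. Lemma \ref{lem:mom}, with a translation and a scaling, gives for $0\le u\le t\le2$
\begin{equation}\label{incr}
\|\alpha'_t-\alpha'_u\|_n\le K(t-u)^cn^{2H},\qquad\|\alpha'_t-\alpha'_{u,t}\|_n\le Ku^cn^{2H}.
\end{equation}
By dyadic chaining there is a continuous version, and $\sup_{1\le t\le1+h}|\alpha'_t-\alpha'_1|$ has $L^n$ norm at most $Kh^cn^{2H}$ for $h\le1$ and all large even $n$. So this supremum exceeds $x$ with probability at most $K\exp(-(x/h^c)^{1/(2H)}/K)$. The upper bound in \eqref{lil} follows from this, \eqref{ld} and the Borel--Cantelli lemma along $t_i=(1+h)^i$, on letting $h\to0$.

For the lower bound take $t_i=(i!)^{18}$ and $u_i=i^{-9}t_i=i^9t_{i-1}$, so that $\log\log t_i\sim\log i$. For $0<\delta<1$ let
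\[
\mathcal E_i=\{\alpha'_{u_i,t_i}>(1-\delta)\kappa^{-2H}t_i^\sigma(\log i)^{2H}\}.
\]
By \eqref{ld}, $\sum\PP(\mathcal E_i)=\infty$. Gebelein's inequality \cite[Ch.~10]{Jan} says that the bound in Lemma \ref{lem:mom}(ii) extends from linear functions to all square integrable ones. So the covariance of $1_{\mathcal E_{i'}}$ and $1_{\mathcal E_i}$ is at most $Ki^{-3}$ for $i'<i$. This is summable over all pairs, and by Chebyshev's inequality infinitely many $\mathcal E_i$ occur almost surely. The second bound in \eqref{incr}, with $n$ fixed and large, shows that $t_i^{-\sigma}(\alpha'_{t_i}-\alpha'_{u_i,t_i})\to0$ almost surely. This completes the proof of Theorem \ref{thm:ld}.
\end{proof}

\section{The exact variation}\label{sec:var}

Let $X$ be as in Theorem \ref{thm:var}. Over a short time $[t,t+h]$, the spatial derivative of the past local time acts as a white noise of intensity proportional to $\Lambda_t$. The increment of $\alpha'$ should therefore resemble a process in random scenery in the sense of Kesten and Spitzer \cite{KS}. We prove this at two times simultaneously by the method of moments, in the spirit of \cite{Ros91,HNX}.

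Two properties of $X$ drive the computation. The first is that for $v_0<\dots<v_n$,
\begin{equation}\label{lnd}
\Big|\E\exp\Big(i\sum_ju_j(X_{v_j}-X_{v_{j-1}})\Big)\Big|\le K\exp\Big(-c\sum_j|u_j|(v_j-v_{j-1})^H\Big),
\end{equation}
with constants depending on $n$. This is immediate for stable processes, and follows from local nondeterminism for fBm (see \cite[App.~B]{JM14}). The second concerns the rescaled increments $h^{-H}(X_{v+h\,\cdot}-X_v)$ at finitely many times $v$ which converge to distinct limits. As $h\to0$ they converge jointly with $X$, in finite-dimensional distributions, to independent two-sided copies of $X$ that are independent of $X$. This follows from independence of increments in the stable case, and from the covariance function for fBm.

\begin{lemma}\label{lem:two}
Let $1<H(2k+1)<2$ and $0<h\le\ell$. Let $D\subset[t-2\ell,t-\ell]$ and $|w|\le1$, and let $m$ be integrable with $|m(\xi)|\le|\xi|^k$. Then
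\[
\E\Big|\int_Ddr\int_t^{t+h}ds\int_\R d\xi\ w(r,s)\,m(\xi)\,e^{i\xi(X_s-X_r)}\Big|^2\le K|D|\,\ell^{-H}h^{3-H(2k+1)}.
\]
\end{lemma}

\begin{proof}
Expand the square, with variables $(r_j,s_j,\xi_j)$, $j=1,2$, and reverse the sign of the conjugated frequency. By symmetry assume $r_1<r_2$. Put $a=r_2-r_1$, $b=|s_1-s_2|$ and $u=\xi_1+\xi_2$. The frequencies on the three gaps are $\xi_1$, $u$, and one of $\xi_1,\xi_2$. Since $a,b\le\ell$, \eqref{lnd} bounds the expectation of the exponential by $K\exp(-c|\xi_1|(a+b)^H-c|u|\ell^H)$. Its integral against $|\xi_1\xi_2|^k$ is at most $K\ell^{-H}(a+b)^{-H(2k+1)}$. It remains to integrate over $r_1\in D$, $s_1\in[t,t+h]$, $a>0$ and $0<b<h$.
\end{proof}

Write $t^h=h\lfloor t/h\rfloor$ and $\zeta_h(t)=h^{-1/p}(\alpha'_{t^h+h}-\alpha'_{t^h})$ for $0\le t\le1$. The part of $\zeta_h(t)$ with $r>t^h-h$ is $h^{-1/p}$ times a difference of two DSLTs over intervals of length at most $2h$. Its $L^2$ norm is $O(h^{\sigma-1/p})$, and $\sigma>1/p$. By Lemma \ref{lem:two} with $k=1$, the part with $t^h-r\in[\ell,2\ell]$ has norm at most $K\ell^{q+(1-H)/2}$. This exponent is positive because $H>1/3$. Summing over $\ell=h,2h,4h,\dots$ gives
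\begin{equation}\label{ui}
\sup_{h,t\le1}\|\zeta_h(t)\|_2<\infty .
\end{equation}
Note also that $\E\Lambda_t=K\int_0^tr^{2q-H}dr<\infty$. Moreover $\E V<\infty$, because $1/3<H<2/3$ and $\E|\int_0^1e^{izX_u}du|^2\le K\min(1,|z|^{-1/H})$.

\begin{proposition}\label{prop:stable}
Fix $0<t_1<t_2<1$. Let $V_1,V_2,N_1,N_2$ be independent copies of $V,V,N,N$, independent of $X$. As $h\to0$, stably with respect to $X$,
\[
(\zeta_h(t_1),\zeta_h(t_2))\longrightarrow\big(\sqrt{\Lambda_{t_1}V_1}\,N_1,\ \sqrt{\Lambda_{t_2}V_2}\,N_2\big).
\]
\end{proposition}

\begin{proof}
{\bf Step 1: truncation.} For small $\eta>0$ and $e=1,2$ let
\[
w_e(r)=(t_e-r)^q\,1_{\{0<r<t_e,\ |r-t_1|>\eta,\ |r-t_2|>\eta\}},\qquad m(\xi)=-\frac{i\xi}{2\pi}1_{\{\eta\le|\xi|\le1/\eta\}},
\]
and define the real random variables
\[
Z_e=h^{-(1+H)/2}\int_\R dr\int_0^1du\int_\R d\xi\ w_e(r)\,m(\xi)\exp\big(ih^{-H}\xi(X_{t_e^h+hu}-X_r)\big).
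\]
We obtain $Z_e$ from the Fourier representation of $\zeta_h(t_e)$ by three changes. We delete the $r$ within $\eta$ of $t_1$ or $t_2$, we delete the frequencies with $h^H|\xi|\notin[\eta,1/\eta]$, and we replace $(s-r)^q$ by $(t_e-r)^q$. The first and third changes are controlled by Lemma \ref{lem:two} with $k=1$, as in the proof of \eqref{ui}. On the deleted frequencies $|\xi|\le\eta^c(h^H|\xi|)^{\pm c}|\xi|$, so the second is controlled by the lemma with $k=1\pm c$. Hence
\[
\lim_{\eta\to0}\limsup_{h\to0}\|\zeta_h(t_e)-Z_e\|_2=0 .
\]
Let $\Lambda_e^\eta=\int w_e(r)^2L(dr,X_{t_e})$, and let $V^\eta$ be $V$ with the integral restricted to $\eta\le|z|\le1/\eta$. These increase to $\Lambda_{t_e}$ and $V$ as $\eta\to0$. So it suffices to prove the assertion for $Z_e$, $\Lambda_e^\eta$ and $V^\eta$, with $\eta$ fixed.

Let $U=\exp(i\sum_l\lambda_lX_{v_l})$, with a finite sum. We shall show that
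\begin{equation}\label{moments}
\E[UZ_1^{n_1}Z_2^{n_2}]\longrightarrow\E\big[U(\Lambda_1^\eta)^{n_1/2}(\Lambda_2^\eta)^{n_2/2}\big]\prod_{e=1,2}\E N^{n_e}\,\E(V^\eta)^{n_e/2}.
\end{equation}
This is enough. Indeed, $V^\eta$ is bounded, and $\Lambda_e^\eta\le KL(t_e,X_{t_e})$. By time reversal $L(t_e,X_{t_e})$ has the law of $L(t_e,0)$, which has exponential moments. So the limit law is determined by its moments, and the method of moments applies under the measures $(2+\mathrm{Re}\,U)\,d\PP$ and $(2+\mathrm{Im}\,U)\,d\PP$. The variables $U$ span a dense subspace of $L^1(\sigma(X))$, which gives stable convergence.

\medskip
\noindent{\bf Step 2: only pairs survive.} Let $n=n_1+n_2$. The left side of \eqref{moments} is $n_1!\,n_2!$ times a sum of integrals over $r_1<\dots<r_n$. The sum is over the ways of giving the label $1$ to $n_1$ of the indices and the label $2$ to the rest. Put
\[
\theta_j=\xi_1+\dots+\xi_j,\qquad a_j=r_{j+1}-r_j,\qquad r_{n+1}=t_2,
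\]
and let $\Xi$ be the sum of the $\xi_j$ with label $1$.

Up to a bounded term coming from $U$, the frequency on $(r_j,r_{j+1})$ is $h^{-H}\theta_j$ before $t_1^h$, and is $h^{-H}(\theta_j-\Xi)$ between $t_1^h+h$ and $t_2^h$. No $r_j$ is within $\eta$ of $t_1$. So the two frequencies adjacent to $t_1$, and hence their difference $h^{-H}\Xi$, are controlled in \eqref{lnd} by gaps of length at least $\eta/2$. The expectation inside the integral is therefore bounded by
\begin{equation}\label{dom}
K\exp\Big(-ch^{-H}\Big(|\Xi|+\sum_{j=1}^n|\theta_j|a_j^H\Big)\Big),
\end{equation}
with constants depending on $\eta$, $n$ and $U$.

Use the $\theta_j$ and $a_j$ as variables, noting that $|\theta_j|\le n/\eta$ and $a_j\le1$. Call $j$ small if $|\theta_j|<\eta/2$, and large otherwise. Integrating \eqref{dom} over $(\theta_j,a_j)$ gives a factor $O(h)$ if $j$ is large, and $O(h^H)$ if $j$ is small. Since $|\xi_j|\ge\eta$, every small index is immediately preceded by a large one. In view of the prefactor $h^{-n(1+H)/2}$, the contribution tends to zero unless $n$ is even and the small indices are exactly the even ones.

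\medskip
\noindent{\bf Step 3: the limit.} In the remaining region substitute
\[
a_{2l-1}=hb_l,\qquad\theta_{2l-1}=z_l,\qquad\theta_{2l}=h^H\mu_l,\qquad1\le l\le n/2 .
\]
The Jacobian cancels the prefactor. By \eqref{dom} the integrand is dominated by the integrable function $K\prod_l\exp(-cb_l^H-c|\mu_l|a_{2l}^H)$. As $h\to0$ we have $\xi_{2l-1}\to z_l$ and $\xi_{2l}\to-z_l$. If some pair $(2l-1,2l)$ carries two different labels, then $\Xi$ has a nonzero limit for almost every $z$, and \eqref{dom} tends to zero. This proves \eqref{moments} unless $n_1$ and $n_2$ are both even.

Suppose now that each pair has a single label $e=e(l)$, and put $y_l=\mu_l-\mu_{l-1}$ with $\mu_0=0$. The phase contributed by the $l$th pair is
\[
y_l(X_{t_e^h}-X_{r_{2l}})+\xi_{2l-1}\frac{X_{r_{2l}}-X_{r_{2l}-hb_l}}{h^H}+\sum_{j=2l-1}^{2l}\xi_j\frac{X_{t_e^h+hu_j}-X_{t_e^h}}{h^H}.
\]
By the second property of $X$, the expectation factors in the limit. The middle term gives $\Psi(z_lb_l^H)$. The last term involves one of two independent copies $X^1,X^2$ of $X$. Integrating over $b_l,z_l,u_{2l-1},u_{2l}$, these two terms give
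\[
\int_\R m(z)m(-z)\int_0^\infty\Psi(zb^H)\,db\ \Big|\int_0^1e^{izX_u^e}du\Big|^2dz=\frac{V_e^\eta}{4\pi}.
\]
The first terms are integrated over the $y_l$ and over the ordered times $r_{2l}$, with weights $w_{e(l)}(r_{2l})^2$, and are summed over the labels. These integrals converge absolutely. By Fourier inversion and the continuity of $L$ they give
\[
\frac{(2\pi)^{n/2}}{(n_1/2)!\,(n_2/2)!}\,\E\big[U(\Lambda_1^\eta)^{n_1/2}(\Lambda_2^\eta)^{n_2/2}\big].
\]
Since $\E N^{n_e}=n_e!/(2^{n_e/2}(n_e/2)!)$, we obtain \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By scaling take $t=1$, and let $h=1/n$. The sum in \eqref{var} equals $\int_0^1|\zeta_h(s)|^pds$. For bounded continuous $\varphi$ put $\bar\varphi(x)=\E\varphi(\sqrt{xV}N)$, with $V$ and $N$ independent, and
\[
S_h=\int_0^1\varphi(\zeta_h(s))\,ds,\qquad S=\int_0^1\bar\varphi(\Lambda_s)\,ds .
\]
By Proposition \ref{prop:stable} and bounded convergence, both $\E S_h^2$ and $\E[S_hS]$ tend to $\E S^2$. So $S_h\to S$ in $L^2$. Take $\varphi(x)=\min(|x|^p,R)$. Since $p<2$, \eqref{ui} allows us to let $R\to\infty$, and \eqref{var} follows. The limit has finite mean. It is positive because $\int_0^1L(s,X_s)\,ds=\frac12\int L(1,x)^2dx>0$.
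\end{proof}

\noindent{\bf Remark:} Two questions are left open. We have no closed form for $\kappa(H,q)$ when $H\ne1/2$. We also do not treat the variation for $H\le1/3$, where $V$ is infinite and a different normalization is needed.

\appendix
\section{Moment bounds for fBm}

Here we prove Lemma \ref{lem:mom}. We need a form of local nondeterminism whose constant does not depend on the number of points. If $\sum p_j=0$, then by the definition of the Cameron--Martin norm,
\begin{equation}\label{dual}
\Big|\sum_jp_jh(t_j)\Big|\le\Big\|\sum_jp_jB_{t_j}\Big\|_2\,\|h\|_\HH .
\end{equation}
Suppose that the open intervals of lengths $d_j$ centered at the $t_j$ are disjoint and contain none of the points $t'_i$. Take for $h$ a sum of bumps on these intervals, with heights $p_jd_j^{2H}$. Then \eqref{dual} and \eqref{bump} give, whenever $\sum p_j+\sum p'_i=0$,
\begin{equation}\label{slnd}
\Big\|\sum_jp_jB_{t_j}+\sum_ip'_iB_{t'_i}\Big\|_2^2\ge c\sum_jp_j^2d_j^{2H},
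\end{equation}
where $c$ depends only on $H$.

\begin{proof}[Proof of Lemma \ref{lem:mom}(i)]
We follow the scheme of \cite{DMWY}. The gain comes from applying \eqref{slnd} to all the points at once.

Choose $b$ with $3H/2<1/b<\min(1,H+1/2)$, and let $b'$ be the conjugate exponent. Then $qb'>-2$. So for small $\gamma>0$ we have $bH(3/2+\gamma)<1$, and by H\"older's inequality $\|(s-r)^q1_E\|_{L^{b'}}\le K|E|^\gamma$.

Let $k\in\{1,1+\gamma\}$, and let $g$ be a real Schwartz function with $|\hat g(\xi)|\le|\xi|^k$. Put $Z=\iint_Eg(B_s-B_r)(s-r)^q\,dr\,ds$. Then
\[
\E[Z^n\mid\FF_{-1}]\le\int_{E^n}\prod_j(s_j-r_j)^q\int_{\R^n}\prod_j|\xi_j|^k\,e^{-Q(\xi)/2}\,d\xi\,dr\,ds,
\]
where $Q(\xi)=\Var(\sum_j\xi_j(B_{s_j}-B_{r_j})\mid\FF_{-1})$.

Label the points so that $s_1<\dots<s_n$. Let $u_1,\dots,u_{n+1}$ be the gaps into which they cut $[1,2]$, and let $d_j=\min(u_j,u_{j+1})$. By \eqref{slnd}, $Q(\xi)\ge c\sum\xi_j^2d_j^{2H}$. Writing $\det Q$ as a product of successive conditional variances and using \eqref{slnd} with a single bump, we also get $\det Q\ge c^n\prod_{j\le n}u_j^{2H}$. The $\xi$-integral is therefore at most
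\[
\sup_\xi\Big(\prod_j|\xi_j|^ke^{-Q(\xi)/4}\Big)\int_{\R^n}e^{-Q(\xi)/4}\,d\xi\le K^n\Pi(s),\qquad\Pi(s)=\prod_{j=1}^nd_j^{-kH}u_j^{-H}.
\]
The same argument applies to the $r_j$, ordered from right to left in $[0,1]$, since the bumps do not reach $-1$. It gives an analogous bound $K^n\Pi(r)$. Taking the geometric mean of the two bounds and applying H\"older's inequality, we obtain
\[
\E[Z^n\mid\FF_{-1}]\le K^n|E|^{\gamma n}\Big(\int_{[1,2]^n}\Pi(s)^{b/2}ds\Big)^{2/b}.
\]

Now $\Pi^{b/2}$ is at most a sum of $2^n$ products $\prod_{j\le n+1}u_j^{-\theta_j}$, where $0\le\theta_j\le bH(k+1/2)<1$ and $\sum\theta_j=nbH(k+1)/2$. By Dirichlet's integral and Stirling's formula, each product has integral at most $K^nn^{nbH(k+1)/2}$, counting all $n!$ orderings. Thus
\[
\E[Z^n\mid\FF_{-1}]^{1/n}\le K|E|^\gamma n^{(k+1)H}.
\]
Apply this with $k=1$ to $g=f'_\eps$, and with $k=1+\gamma$ to $g=\eps^{-\gamma/2}(f'_\eps-f'_{\eps'})$ for $\eps'<\eps$. The second bound shows that $\Gamma_\eps(E)$ converges in every $L^n$, and both assertions follow.
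\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}(ii)]
By scaling and time reversal we may take the interval $[0,1]$ and the half-line $(-\infty,-D]$. Let $Z=\sum p_jB_{t_j}$ with $t_j\in[0,1]$ and $\sum p_j=0$. In \eqref{pulse}, a pulse which affects increments in both sets has $a\ge D/2\ge1/2$. For such $a$, apply \eqref{dual} and \eqref{bump} to $\psi((\cdot-u)/a)-\psi(-u/a)$, multiplied by a fixed smooth cutoff equal to $1$ on $[0,1]$. This gives
\[
\Big|\sum_jp_j\psi\Big(\frac{t_j-u}a\Big)\Big|\le\frac Ka\|Z\|_2 .
\]
The left side vanishes unless $|u|\le3a$. So the part of $Z$ made of these pulses has variance at most $K\|Z\|_2^2\int_{D/2}^\infty a^{2H-3}da=KD^{2H-2}\|Z\|_2^2$. The rest of $Z$ is independent of the increments in the half-line.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}(iii)]
Let $N=2^j$. By scaling, $\Gamma_\eps(E_j)$ has the law of $(2N)^{-\sigma}\sum_{i<N}Z_i$, where $Z_i=\Gamma_{\eps'}([2i,2i+1]\times[2i+1,2i+2])$ for some $\eps'\ge0$. Put $\GG_i=\FF_{2i+2}$. Each $Z_i$ is centered and $\GG_i$-measurable, and by (i), $\E[Z_i^n\mid\GG_{i-2}]\le(Kn^{2H})^n$. We bound the sum in two ways.

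The first bound ignores cancellation. The variables $Y_i=|Z_i|^{1/(2H)}$ satisfy $\E[e^{cY_i}\mid\GG_{i-2}]\le2$. Treating even and odd $i$ separately, we get $\|\sum Y_i\|_{2n}\le K(N+n)$ and $\|\max Y_i\|_{2n}\le K(n+j)$. With $e=\min(2H,1)$ we have $\sum|Z_i|\le(\max Y_i)^{2H-e}N^{1-e}(\sum Y_i)^e$. Hence
\begin{equation}\label{first}
\Big\|\sum_{i<N}Z_i\Big\|_n\le K(n+j)^{2H-e}N^{1-e}(N+n)^e .
\end{equation}

For the second bound put $Z_i^{(m)}=\E[Z_i\mid\GG_{i-m}]$ for $m\ge2$. We claim that
\begin{equation}\label{hyper}
\|Z_i^{(m)}\|_n\le K\sqrt n\,m^{H-1}.
\end{equation}
This conditional expectation is the second quantization of a projection between Gaussian spaces, whose norm is at most $\rho=Km^{H-1}$ by (ii). Nelson's theorem \cite[Ch.~5]{Jan} states that the second quantization of an operator of norm at most $(n-1)^{-1/2}$ is a contraction from $L^2$ to $L^n$. If $\rho\sqrt n\le1$, factor the scalar $\rho\sqrt n$ out of the projection. Since $Z_i$ is centered, this gives $\|Z_i^{(m)}\|_n\le\rho\sqrt n\,\|Z_i\|_2$. If $\rho\sqrt n>1$, then \eqref{hyper} follows from $|Z_i^{(m)}|\le K$.

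For $N\ge4$ write
\[
Z_i=(Z_i-Z_i^{(2)})+\sum_{m=2,4,8,\dots,N/2}(Z_i^{(m)}-Z_i^{(2m)})+Z_i^{(N)}.
\]
The first terms are martingale differences along each residue class of $i$ modulo $2$, and the terms with index $m$ are martingale differences along each class modulo $m$. Martingale differences satisfy $\|\sum D_i\|_n^2\le(n-1)\sum\|D_i\|_n^2$ by \cite{Rio}. So the terms with index $m$ contribute at most $Kn\sqrt N\,m^{H-1/2}$, and altogether
\begin{equation}\label{second}
\Big\|\sum_{i<N}Z_i\Big\|_n\le K\big(n^{2H+1/2}N^{1/2}+njN^{\max(H,1/2)}\big).
\end{equation}
We multiply by $N^{-\sigma}$ and sum over $j\ge J$, using \eqref{first} when $N\le n^3$ and \eqref{second} when $N>n^3$.

\medskip
\noindent{\bf Case 1:} $H\le1/2$. Here $\sigma\ge1$. The first range contributes at most $K(\log n+2^{-2HJ}n^{2H})$, and the second at most $K$.

\medskip
\noindent{\bf Case 2:} $1/2<H<2/3$. Here $\sigma\ge2-2H>H$. The first range contributes at most $K(n^{8H-4}+2^{-(2-2H)J}n^{2H})$, and the second at most $K(n^{8H-4}+n)$. Both $8H-4$ and $1$ are smaller than $2H$.

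\medskip
In each case the sum is at most $K(2^{-cJ}+n^{-c})n^{2H}$, as required.
\end{proof}

\begin{thebibliography}{DMWY25}

\bibitem[AHS26]{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi. The stochastic Jacobi flow. {\it Ann. Probab.} 54 (2026).

\bibitem[Ald98]{Ald} D. Aldous. Brownian excursion conditioned on its local time. {\it Electron. Commun. Probab.} 3 (1998).

\bibitem[CLRS11]{CLRS} X. Chen, W. V. Li, J. Rosi\'nski and Q.-M. Shao. Large deviations for local times and intersection local times of fractional Brownian motions and Riemann--Liouville processes. {\it Ann. Probab.} 39 (2011).

\bibitem[CM96]{CM} R. Cioczek-Georges and B. Mandelbrot. Alternative micropulses and fractional Brownian motion. {\it Stochastic Process. Appl.} 64 (1996).

\bibitem[DMW24]{DMW} K. Das, G. Markowsky and B. Wu. On the exponential integrability of the derivative of intersection and self-intersection local time for Brownian motion and related processes. arXiv:2404.05170.

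\bibitem[DMWY25]{DMWY} K. Das, G. Markowsky, B. Wu and Q. Yu. Exponential integrability and limiting behavior of the derivative of intersection and self-intersection local time of fractional Brownian motion. arXiv:2510.00456.

\bibitem[HNS12]{HNS} Y. Hu, D. Nualart and J. Song. The $\frac43$-variation of the derivative of the self-intersection Brownian local time and related processes. arXiv:1203.1368.

\bibitem[HNX14]{HNX} Y. Hu, D. Nualart and F. Xu. Central limit theorem for an additive functional of the fractional Brownian motion. {\it Ann. Probab.} 42 (2014).

\bibitem[Jan97]{Jan} S. Janson. {\it Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Jeu85]{Jeu} T. Jeulin. Application de la th\'eorie du grossissement \`a l'\'etude des temps locaux browniens. In Lecture Notes in Math. 1118, Springer, 1985.

\bibitem[JM14]{JM14} P. Jung and G. Markowsky. On the Tanaka formula for the derivative of self-intersection local time of fractional Brownian motion. {\it Stochastic Process. Appl.} 124 (2014).

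\bibitem[JM15]{JM15} P. Jung and G. Markowsky. H\"older continuity and occupation-time formulas for fBm self-intersection local time and its derivative. {\it J. Theoret. Probab.} 28 (2015).

\bibitem[JN15]{JN} A. Jaramillo and D. Nualart. Asymptotic properties of the derivative of self-intersection local time of fractional Brownian motion. arXiv:1512.07219.

\bibitem[KS79]{KS} H. Kesten and F. Spitzer. A limit theorem related to a new class of self similar processes. {\it Z. Wahrsch. Verw. Gebiete} 50 (1979).

\bibitem[Led96]{Led} M. Ledoux. Isoperimetry and Gaussian analysis. In Lecture Notes in Math. 1648, Springer, 1996.

\bibitem[LG94]{LG} J.-F. Le Gall. Exponential moments for the renormalized self-intersection local time of planar Brownian motion. {\it S\'eminaire de Probabilit\'es XXVIII}, 1994.

\bibitem[Mar08]{Mar08} G. Markowsky. Proof of a Tanaka-like formula stated by J. Rosen in S\'eminaire XXXVIII. {\it S\'eminaire de Probabilit\'es XLI}, 2008.

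\bibitem[Rio09]{Rio} E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. {\it J. Theoret. Probab.} 22 (2009).

\bibitem[Ros91]{Ros91} J. Rosen. Second order limit laws for the local times of stable processes. {\it S\'eminaire de Probabilit\'es XXV}, 1991.

\bibitem[Ros05]{Ros05} J. Rosen. Derivatives of self-intersection local times. {\it S\'eminaire de Probabilit\'es XXXVIII}, 2005.

\bibitem[RW91]{RW91} L. C. G. Rogers and J. B. Walsh. Local time and stochastic area integrals. {\it Ann. Probab.} 19 (1991).

\bibitem[RW94]{RW94} L. C. G. Rogers and J. B. Walsh. The exact $4/3$-variation of a process arising from Brownian motion. {\it Stochastics Stochastics Rep.} 51 (1994).

\bibitem[RY99]{RY} D. Revuz and M. Yor. {\it Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem[WY98]{WY} J. Warren and M. Yor. The Brownian burglar: conditioning Brownian motion by its local time process. {\it S\'eminaire de Probabilit\'es XXXII}, 1998.

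\bibitem[Yu20]{Yu} Q. Yu. Higher order derivative of self-intersection local time for fractional Brownian motion. arXiv:2008.05633.

\bibitem[YYL08]{YYL} L. Yan, X. Yang and Y. Lu. $p$-variation of an integral functional driven by fractional Brownian motion. {\it Statist. Probab. Lett.} 78 (2008).

\end{thebibliography}
\end{document}
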